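\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The Optimal Domain of Dependence for Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
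\maketitle

\begin{abstract}
\noindent The local $L^1$ contraction for Kru\v{z}kov solutions is known to hold along the funnel generated by the convex hull of the characteristic velocities. We extend it to every differential inclusion that contains the Rankine--Hugoniot velocity of the two solutions, with no assumption of convexity or regularity on the inclusion. For a flux $f=f(u)$ we then show that there is a smallest set of velocities with which the estimate holds for all solutions. For the Burgers equation, in every dimension, this set is the whole convex hull. In general it is not. Given any compact star-shaped set, there is an open family of fluxes for which both the optimal set and the curve $f'$ are arbitrarily close to it. In particular, for polynomial fluxes the convex hull may exceed the optimal set in volume by an arbitrarily large factor.

\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35L65, 34A60}
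\end{abstract}

\section{Introduction}

This paper is concerned with the following question: which part of the initial data can affect, on a given set and at a given time, the Kru\v{z}kov solution of
\begin{equation}\label{eq:pde}
\partial_t u+\dv\big(f(t,x,u)\big)=0,\qquad u(0,x)=u_0(x),\qquad x\in\R^n\,?
\end{equation}
The usual answer is an inequality between two solutions,
\begin{equation}\label{eq:local}
\int_K|u(\tau,x)-v(\tau,x)|\dd x\le\int_E|u(\tau_0,x)-v(\tau_0,x)|\dd x,
\end{equation}
in which one wants $E$ to be as small as possible.

In Kru\v{z}kov's theorem~\cite{Kruzkov}, $K$ and $E$ are concentric balls. Pogodaev~\cite{Pogodaev} proved that, for solutions with values in $I=[a,b]$, one may take for $E$ the set of points from which $K$ is reached by trajectories of
\begin{equation}\label{eq:hull}
\dot y(t)\in\co\partial_uf\big(t,y(t),I\big).
\end{equation}
His proof relies on the regularity of the integral funnel. It requires $K$ to be a tubular neighbourhood, $\partial_uf$ to be Lipschitz in $(t,x)$, and $\partial_x\partial_uf$ to be Lipschitz in $x$. When $f=f(u)$, the estimate reads
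\begin{equation}\label{eq:Q}
\int_K|u(t,x)-v(t,x)|\dd x\le\int_{K-tQ}|u_0(x)-v_0(x)|\dd x
\end{equation}
with $Q=\co f'(I)$. In this case Alibaud, Endal and Jakobsen~\cite{AEJ} obtained it for all Borel sets $K$ and Lipschitz fluxes; see also~\cite[Proposition~A.1]{SerreShock}. They proved, moreover, that its weighted version is optimal among estimates whose weights form a \emph{semigroup}. For estimates of the form~\eqref{eq:Q} that restriction amounts to convexity, since the maps $K\mapsto K-tQ$ form a semigroup only when the compact set $Q$ is convex. It leaves open whether a smaller, nonconvex $Q$ can be used. We prove four results.

\begin{enumerate}
\item Inequality~\eqref{eq:local} holds for every measurable $K$, with~\eqref{eq:hull} replaced by \emph{any} inclusion whose right-hand side contains the single vector $\big(f(t,x,u)-f(t,x,v)\big)/(u-v)$ almost everywhere on $\{u\ne v\}$. The regularity of $\partial_uf$ assumed in~\cite{Pogodaev} is not needed (Theorem~\ref{thm:main}).
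\item For $f=f(u)$ there is a smallest closed set $Q$ for which~\eqref{eq:Q} holds. We denote it by $P$. It satisfies $f'(I)\subseteq P\subseteq\co f'(I)$ (Theorem~\ref{thm:P} and Corollary~\ref{cor:curve}).
\item The upper bound is attained, $P=\co f'(I)$, whenever $1,f_1',\dots,f_n'$ is a Chebyshev system. This covers the Burgers equation in every dimension (Theorem~\ref{thm:sharp}).
\item The lower bound is almost attained as well. On nonempty open sets of fluxes, $f'(I)$ and $P$ are both arbitrarily close to a prescribed star-shaped set (Theorem~\ref{thm:star}). So for each $n\ge2$ there are polynomial fluxes for which the set $\co f'(I)$ of~\cite{AEJ,Pogodaev} can be replaced by a subset of arbitrarily small relative volume.
\end{enumerate}
We do not obtain a closed formula for $P$ that is valid for every flux.

The first result is derived from Ambrosio's superposition principle~\cite{AGS}. Representations by curves in the presence of a measure source are known, see~\cite{BB}, and in one dimension the paths of the Rankine--Hugoniot velocity were studied in~\cite{FMO}. The third result rests on a configuration of contact shocks whose states are the nodes of a quadrature formula. The fourth combines the first with a local bound of De Giorgi type, which is a variant of a theorem of Silvestre~\cite{Silvestre}.

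Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the proof of~\eqref{eq:local}, and Section~\ref{sec:cor} its first consequences, among them an estimate of the domain of dependence by generalized characteristics. The set $P$ is introduced in Section~\ref{sec:P} and computed there for Chebyshev systems. Nonconvex sets $P$ are constructed in Section~\ref{sec:star}. Two lemmas on nondegenerate fluxes are proved in the Appendix.

\section{Integral funnels and superposition}\label{sec:prelim}

\paragraph{Notation.} We write $B(x,r)$ for a closed ball and $B(S,r)$ for the closed $r$-neighbourhood of a set $S$. The closed convex hull of $S$ is $\co S$, and its Lebesgue measure is $|S|$. Points of space-time are denoted by capitals, $X=(t,x)\in\R^{n+1}$, and $\dv_X$ is the space-time divergence. Inequalities between solutions on a set are understood almost everywhere.

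\begin{definition}
Let $F(t,x)\subseteq\R^n$ be an arbitrary set-valued map on $[\tau_0,\tau]\times\R^n$. A \emph{trajectory} of $F$ is an absolutely continuous curve $y\colon[\tau_0,\tau]\to\R^n$ with $\dot y(t)\in F(t,y(t))$ for a.e.\ $t$. The base of the \emph{backward integral funnel} of $K\subseteq\R^n$ is
\[
\Omega^-_{\tau_0}(K)=\{y(\tau_0)\;\colon\; y\text{ is a trajectory of }F,\ y(\tau)\in K\}.
\]
\end{definition}

No property of this set will be needed. Trajectories are supplied by the following theorem.

\begin{proposition}[Superposition principle, {\cite[Theorem 8.2.1]{AGS}}]\label{prop:super}
Let $m_t$, $t\in[\tau_0,\tau]$, be a narrowly continuous family of nonnegative measures on $\R^d$ with the same finite mass. Suppose that $\partial_tm_t+\dv(\mathbf b\,m_t)=0$ for a Borel field $\mathbf b$ with $\iint|\mathbf b|^2\dd m_t\dd t<\infty$. Then there is a finite measure $\pi$ on $C^0([\tau_0,\tau];\R^d)$, concentrated on absolutely continuous integral curves of $\mathbf b$, whose image under evaluation at time $t$ is $m_t$ for every $t$.
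\end{proposition}

\section{The Kru\v{z}kov theorem for arbitrary funnels}\label{sec:main}

\paragraph{Assumptions.} The flux $f\colon[0,\infty)\times\R^n\times\R\to\R^n$ satisfies:
\begin{enumerate}
\item[$(\mathbf f_1)$] $f$ is of class $C^1$, and $\partial_tf$, $\partial_xf$ are Lipschitz in $u$ on compact sets;
\item[$(\mathbf f_2)$] for $t$ and $u$ in bounded sets, $|\partial_uf(t,x,u)|\le C(1+|x|)$.
\end{enumerate}

A \emph{Kru\v{z}kov solution} is a bounded function $u\in C^0([0,\infty);L^1_{\rm loc}(\R^n))$ such that, for every $k\in\R$,
\[
\partial_t|u-k|+\dv\big[\sgn(u-k)\big(f(t,x,u)-f(t,x,k)\big)\big]+\sgn(u-k)(\dv_xf)(t,x,k)\le0
\]
in the sense of distributions on $\{t>0\}$. Given Borel representatives of two such solutions $u,v$, put
\[
V(t,x)=\int_0^1\partial_uf\big(t,x,su(t,x)+(1-s)v(t,x)\big)\dd s .
\]
Where $u\neq v$, this is the Rankine--Hugoniot velocity $\big(f(t,x,u)-f(t,x,v)\big)/(u-v)$. Kru\v{z}kov's inequality~\cite[(3.12)]{Kruzkov} states that $\rho=|u-v|$ satisfies
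\begin{equation}\label{eq:kato}
\partial_t\rho+\dv(\rho V)\le0\qquad\text{on }\{t>0\}.
\end{equation}
Adding the equation for $u-v$, we see that $\rho=(u-v)_+$ satisfies~\eqref{eq:kato} too. Assumption $(\mathbf f_1)$ serves only to ensure this inequality.

\begin{theorem}\label{thm:main}
Assume $(\mathbf f_1)$, $(\mathbf f_2)$. Let $u,v$ be Kru\v{z}kov solutions, let $\rho$ be either $|u-v|$ or $(u-v)_+$, and let $0\le\tau_0\le\tau$. Let $F$ be any set-valued map such that
\begin{equation}\label{eq:VF}
V(t,x)\in F(t,x)\quad\text{for a.e. }(t,x)\in[\tau_0,\tau]\times\R^n\text{ with }\rho(t,x)>0.
\end{equation}
Then, for all measurable sets $K$ and $E\supseteq\Omega^-_{\tau_0}(K)$,
\[
\int_K\rho(\tau,x)\dd x\le\int_E\rho(\tau_0,x)\dd x .
\]
\end{theorem}

The choice $F=\co\partial_uf(t,x,[a,b])$ gives the main theorem of~\cite{Pogodaev}.

\begin{proof}
By regularity of the Lebesgue measure we may suppose that $K$ is compact and $E$ is Borel. We also suppose that $\tau_0<\tau$.

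\textbf{1.} Let $C$ be such that $|V|\le C(1+|x|)$ for $t\le\tau$. Put $\phi(t,x)=\phi_0\big(e^{2Ct}\sqrt{1+|x|^2}\big)$, where $\phi_0\colon\R\to[0,1]$ is smooth, nonincreasing, zero for large arguments, and such that $\phi(\tau,\cdot)=1$ on $K$. Then $\partial_t\phi+V\cdot\nabla\phi\le0$. Hence the compactly supported function $r=\phi\rho\in C^0([\tau_0,\tau];L^1)$ satisfies $\partial_tr+\dv(rV)=-\mu$ for a nonnegative measure $\mu$ on $(\tau_0,\tau)\times\R^n$. For $\psi\in C^1(\R^n)$ and all $t\in[\tau_0,\tau]$ we get
\begin{equation}\label{eq:balance}
\int\psi\,r(t)\dd x-\int\psi\,r(\tau_0)\dd x=\int_{\tau_0}^t\!\int rV\cdot\nabla\psi\dd x\dd s-\int_{\{s<t\}}\psi(x)\dd\mu(s,x).
\end{equation}
In particular, $\mu$ is finite and gives no mass to time slices.

\textbf{2.} We let the lost mass escape along an additional coordinate $z$. Define measures $m_t$ on $\R^n\times\R$ by
\[
\int\psi\dd m_t=\int\psi(x,0)\,r(t,x)\dd x+\int_{\{s<t\}}\psi(x,t-s)\dd\mu(s,x).
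\]
They are narrowly continuous in $t$, have constant mass, and are supported in a fixed compact set. Put $\mathbf b(t,x,z)=(V(t,x),0)$ for $z=0$ and $\mathbf b=(0,1)$ for $z\ne0$. From~\eqref{eq:balance} and the identity $\psi(x,t-s)-\psi(x,0)=\int_s^t\partial_z\psi(x,t'-s)\dd t'$ we obtain $\partial_tm_t+\dv(\mathbf b\,m_t)=0$. Let $\pi$ be given by Proposition~\ref{prop:super}.

\textbf{3.} For $\pi$-a.e.\ curve $(y,z)$, the function $z$ is nondecreasing and $z(\tau_0)=0$. By~\eqref{eq:VF}, the set $\{V\notin F\}$ lies in a Borel set $\mathcal N$ with $\iint_{\mathcal N}r=0$. By Fubini's theorem, for $\pi$-a.e.\ curve the times $t$ with $z(t)=0$ and $(t,y(t))\in\mathcal N$ form a null set. Thus, for $\pi$-a.e.\ curve ending in $K\times\{0\}$, we have $z\equiv0$ and $y$ is a trajectory of $F$. Such a curve starts in $E\times\{0\}$. Therefore
\[
\int_K\rho(\tau,x)\dd x=m_\tau(K\times\{0\})\le m_{\tau_0}(E\times\{0\})\le\int_E\rho(\tau_0,x)\dd x.\qedhere
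\]
\end{proof}

\section{Corollaries}\label{sec:cor}

\subsection{Local bounds}

For $X=(t,x)$ with $t>0$, define the \emph{local range} of the pair $u,v$ by
\[
W_{u,v}(X)=\bigcap_{0<r<t}\Big[\essinf_{B(X,r)}\min(u,v),\ \esssup_{B(X,r)}\max(u,v)\Big].
\]
This is a nonempty compact interval, upper semicontinuous in $X$. It contains $u(X)$ and $v(X)$ at their Lebesgue points. So the global bounds in~\eqref{eq:hull} can be replaced by local ones.

\begin{corollary}\label{cor:local}
Theorem~\ref{thm:main} applies to $F(t,x)=\co\partial_uf\big(t,x,W_{u,v}(t,x)\big)$.
\end{corollary}

\subsection{One-sided bounds}

From now on $I=[a,b]$ with $a<b$, the flux $f=f(u)$ belongs to $C^1(I;\R^n)$, and a \emph{solution} is a Kru\v{z}kov solution with values in $I$. We use freely the existence of solutions, the comparison principle, the $L^1$ contraction, and the invariance under translations and dilations of space-time. Put
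\[
A(\xi)=\big(\xi,f(\xi)\big),\qquad f[\xi,\xi']=\frac{f(\xi')-f(\xi)}{\xi'-\xi}.
\]
The equation becomes $\dv_XA(u)=0$.

\begin{corollary}\label{cor:ball}
Let $u$ be a solution, $k\in I$, $z\in\R^n$, $\theta,\eps\ge0$ and $r>\eps\theta$.
\begin{enumerate}
\item[\rm(a)] Suppose that $|f[k,\xi]-z|\le\eps$ for all $\xi\in(k,b]$. If $u(s,\cdot)\le k$ on $B(y,r)$, then $u(s+\theta,\cdot)\le k$ on $B(y+\theta z,r-\eps\theta)$.
\item[\rm(b)] Suppose that $|f[\xi,k]-z|\le\eps$ for all $\xi\in[a,k)$. If $u(s,\cdot)\ge k$ on $B(y,r)$, then $u(s+\theta,\cdot)\ge k$ on $B(y+\theta z,r-\eps\theta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $F\equiv B(z,\eps)$ to $(u-k)_+$ and to $(k-u)_+$, respectively.
\end{proof}

\subsection{Generalized characteristics}

\begin{definition}\label{def:nd}
Let $J\subseteq I$ be a compact interval of positive length, $M>0$ and $0<\kappa\le1$. The flux is \emph{$(M,\kappa)$-nondegenerate on $J$} if $|f'|\le M$ on $I$, $f\in C^2(J)$, $|f''|\le M$ on $J$, and
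\[
\big|\{\xi\in J\;\colon\;|\nu\cdot A'(\xi)|\le s\}\big|\le Ms^\kappa\qquad\text{for all }s>0\text{ and all unit }\nu\in\R^{n+1}.
\]
\end{definition}

In the next two lemmas $f$ is $(M,\kappa)$-nondegenerate on $J$, and all balls lie in $\{t>0\}$. The proofs are in the Appendix. It will be essential that the constants depend on the flux outside $J$ only through the bound $|f'|\le M$.

\begin{lemma}\label{lem:dg}
For $k<k'$ in $J$ there is $\eps_0\in(0,1)$, depending only on $n,M,\kappa,I,k,k'$, such that every solution $u$ satisfies
\begin{align*}
|\{u>k\}\cap B(X,2R)|\le\eps_0|B(X,2R)|\quad&\Longrightarrow\quad u\le k'\text{ on }B(X,R),\\
|\{u<k'\}\cap B(X,2R)|\le\eps_0|B(X,2R)|\quad&\Longrightarrow\quad u\ge k\text{ on }B(X,R).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:alt}
Let $J=[\alpha,\alpha']$. There are $c,\omega>0$, depending only on $n,M,\kappa,I,J$, with the following property. If $u,v$ are solutions and the mean value of $|u-v|$ over $B(X,4R)$ is at most $\omega$, then either $u,v\ge\alpha$ on $B(X,R)$, or $u,v\le\alpha'$ on some ball $B(Y,cR)\subseteq B(X,4R)$.
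\end{lemma}

In Serre's definition~\cite{SerreBook}, the domain of dependence $\mathcal D_u(t,x)$ is the smallest compact set such that small perturbations of $u_0$ supported away from it do not change the solution at $(t,x)$. We can now bound it by the backward generalized characteristics of $u$ itself, as in the one-dimensional theory~\cite{Dafermos}.

\begin{corollary}\label{cor:dod}
Let $f$ be $(M,\kappa)$-nondegenerate on $I$, let $u_0$ take values in a compact subset of $(a,b)$, and let $t>0$. Denote by $D$ the set of points $y(0)$, where
\begin{equation}\label{eq:genchar}
\dot y(s)\in\co f'\big(W_{u,u}(s,y(s))\big)\quad\text{for a.e. }s\in[0,t],\qquad y(t)=x.
\end{equation}
Then $D$ is compact. If $w$ is bounded and has compact support disjoint from $D$, then for all small $\eps$ the solution with data $u_0+\eps w$ agrees at time $t$ with $u$ in a neighbourhood of $x$. In particular, $\mathcal D_u(t,x)\subseteq D$.
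\end{corollary}

\begin{proof}
Suppose the claim about $w$ fails along a sequence $\eps_j\to0$, and let $v_j$ be the perturbed solutions. By Corollary~\ref{cor:local}, some trajectory $y_j$ of $\co f'(W_{u,v_j})$ joins $\spt w$ to $B(x,1/j)$. A subsequence converges uniformly to a Lipschitz curve $y$ from $\spt w$ to $x$.

Let $s\in(0,t)$ be a point of differentiability of $y$, write $W_{u,u}(s,y(s))=[p,q]$, and let $h>0$ be small. On some ball centred at $(s,y(s))$ we have $p-h\le u\le q+h$, and $v_j\to u$ in $L^1$ there. By Lemma~\ref{lem:dg}, $p-3h\le v_j\le q+3h$ on the ball of half the radius, for large $j$. So the difference quotients of $y_j$ near $s$, and hence those of $y$, lie in $\co f'([p-3h,q+3h])$. Letting $h\to0$ we get~\eqref{eq:genchar}. Thus $y(0)\in D\cap\spt w$, a contradiction. The same limiting argument with $v_j=u$ shows that the bounded set $D$ is closed.
\end{proof}

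\section{The optimal set of velocities}\label{sec:P}

\subsection{Existence}

\begin{definition}\label{def:P}
A vector $z\in\R^n$ is \emph{$r$-silent} if any two solutions whose initial data agree outside $B(0,r)$ agree at time $1$ on $B(z,r)$. The \emph{propagation set} $P=P(f,I)$ consists of the vectors that are not $r$-silent for any $r>0$.
\end{definition}

\begin{theorem}\label{thm:P}
The set $P$ is a compact subset of $\co f'(I)$. For a closed set $Q\subseteq\R^n$, inequality~\eqref{eq:Q} holds for all solutions $u,v$, all $t>0$ and all compact $K$ if and only if $Q\supseteq P$.
\end{theorem}

\begin{proof}
\textbf{1.} If $z$ is $r$-silent, then every point of $B(z,r/2)$ is $r'$-silent for all $r'\le r/2$. Hence $P$ is closed, and on a compact set disjoint from $P$ one value of $r$ can be used for all points.

If~\eqref{eq:Q} holds at $t=1$ and $z\notin Q$, then $B(z,r)-Q$ misses $B(0,r)$ for small $r$, so $z\notin P$. This proves the necessity of $Q\supseteq P$. By Theorem~\ref{thm:main} it applies to $Q=\co f'(I)$.

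\textbf{2.} It remains to prove~\eqref{eq:Q} for $Q=P$. By scaling we take $t=1$. Let $O$ be an open set containing $K-P$, and let $w$ be the solution whose data equal $v_0$ on $O$ and $u_0$ elsewhere. We claim that $w(1,\cdot)=v(1,\cdot)$ on $K$.

Take a ball $B\supseteq K-\co f'(I)$ and put $T=B\setminus O$. The compact set $K-T$ is disjoint from $P$, so all its points are $r$-silent for some common $r$. Split $T$ into finitely many measurable pieces $T_j\subseteq B(y_j,r)$ with $y_j\in T$. Pass from $v_0$ to $w_0$ by changing the data first outside $B$, and then on one piece at a time. The first change does not affect the solution on $\{1\}\times K$, by Theorem~\ref{thm:main}. Neither does the change on $T_j$, because $x-y_j$ is $r$-silent for each $x\in K$. This proves the claim.

Now the $L^1$ contraction gives
\[
\int_K|u(1,x)-v(1,x)|\dd x\le\|u_0-w_0\|_{L^1}=\int_O|u_0-v_0|\dd x,
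\]
and we let $O$ shrink to the compact set $K-P$.
\end{proof}

\subsection{When the convex hull is optimal}

To bound $P$ from below, we show that the equality of two solutions can be continued backwards in time through suitable shocks. For a solution $v$ and $k\in I$, put
\[
q_k(v)=\one_{\{v<k\}}\big(A(k)-A(v)\big)=\int_a^k\one_{\{v<\xi\}}A'(\xi)\dd\xi .
\]
The entropy inequalities give $\dv_Xq_k(v)\le0$.

\begin{lemma}\label{lem:mono}
If $k>a$ and $\dv_Xq_k(v)=0$ in an open subset of $\{t>0\}$, then $A'(k)\cdot\nabla_X\one_{\{v<k\}}\ge0$ in that set.
\end{lemma}

\begin{proof}
The fields $\big(q_k(v)-q_{k-h}(v)\big)/h$ have nonnegative divergence there. As $h\downarrow0$, they converge boundedly to $\one_{\{v<k\}}A'(k)$.
\end{proof}

\begin{proposition}\label{prop:simplex}
Let $a<k_1<\dots<k_m\le b$. Suppose that for each $i<m$ there is $\nu_i\in\R^{n+1}$ such that the function $g_i(\xi)=\nu_i\cdot\big(A(\xi)-A(k_i)\big)$ satisfies
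\begin{equation}\label{eq:contact}
g_i\ge0\ \text{ on }[k_i,k_m],\qquad g_i'(k_i)>0,\qquad g_i(k_j)=g_i'(k_j)=0\ \text{ for }j>i.
\end{equation}
Then $\co\{f'(k_1),\dots,f'(k_m)\}\subseteq P$.
\end{proposition}

\begin{proof}
Since $P$ is closed, it suffices to consider $z=\sum_j\theta_jf'(k_j)$ with $\theta_j>0$ and $\sum_j\theta_j=1$. Put
\[
e_j=A'(k_j),\qquad X_i=\sum_{j\le i}\theta_je_j,\qquad \ell_i(X)=\nu_i\cdot(X-X_m).
\]
Thus $X_0=0$ and $X_m=(1,z)$. By~\eqref{eq:contact}, the affine function $\ell_i$ is strictly increasing along $e_i$ and constant along $e_j$ for $j>i$. It vanishes at $X_i,\dots,X_m$.

\textbf{1.} Define open convex sets
\[
G_i=\{t>0,\ \ell_1>0,\dots,\ell_{i-1}>0\},\qquad H_i=G_i\cap\{\ell_i<0\}\ \ (i<m),\qquad H_m=G_m .
\]
Up to a null set, $H_1,\dots,H_m$ partition $\{t>0\}$. Let $u=k_i$ on $H_i$. For $i<j$, the interface between $H_i$ and $H_j$ lies in $\{\ell_i=0\}$, and $\nu_i$ points into $H_j$. Across it, the jump of $\sgn(u-k)\,\nu_i\cdot(A(u)-A(k))$ equals $-2g_i(k)\le0$ for $k_i<k<k_j$, and equals $0$ for all other $k$. No hyperplane $\{\ell_i=0\}$ is a time slice, since $\nu_i\cdot e_m=0$. Hence $u$ is continuous in time with values in $L^1_{\rm loc}$, and it is a solution.

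Suppose that $z\notin P$. Let $v$ be the solution with $v_0=a$ on $B(0,r)$ and $v_0=u_0$ elsewhere. Then $v\le u$. If $r$ is small, Theorem~\ref{thm:P} shows that $v=u$ in a space-time neighbourhood of $X_m$. Consider the statements
\[
(S_i)\qquad v=u\ \text{ on the intersection of $G_i$ with a neighbourhood of }X_i .
\]
We know that $(S_m)$ holds.

\textbf{2.} Assume $(S_i)$. We claim that
\begin{equation}\label{eq:back}
v=u=k_i\quad\text{on }G_i\cap U,\ \text{ for some open ball $U$ centred at }X_{i-1}.
\end{equation}
On $H_i$ we have $v\le k_i$, so $q_{k_i}(v)=A(k_i)-A(v)$ is divergence free. By Lemma~\ref{lem:mono}, $\one_{\{v<k_i\}}$ is nondecreasing along $e_i$ in $H_i$. Fix $\theta<\theta_i$ close to $\theta_i$, and then take $U$ small. For $X\in G_i\cap U$, the segment $X+[0,\theta]e_i$ lies in $H_i$ and ends in the neighbourhood given by $(S_i)$, where $\one_{\{v<k_i\}}=0$. This proves~\eqref{eq:back}.

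\textbf{3.} Let $i\ge2$. We deduce $(S_{i-1})$ from~\eqref{eq:back}. In $G_{i-1}\cap U$ we have $v=u=k_i$ where $\ell_{i-1}>0$, and $v\le u=k_{i-1}$ where $\ell_{i-1}<0$. On both sides
\[
q_{k_{i-1}}(v)=A(u)-A(v),
\]
and this field is divergence free. By Lemma~\ref{lem:mono}, $\one_{\{v<k_{i-1}\}}$ is nondecreasing along $e_{i-1}$ in $G_{i-1}\cap U$. It vanishes where $\ell_{i-1}>0$. A shift along $e_{i-1}$ maps $G_{i-1}$ into itself and increases $\ell_{i-1}$, while $\ell_{i-1}(X_{i-1})=0$. So the indicator vanishes on all of $G_{i-1}$ near $X_{i-1}$, which gives $(S_{i-1})$.

By induction, \eqref{eq:back} holds for $i=1$. That is, $v=k_1$ near the origin for $t>0$. This contradicts $v_0=a<k_1$ on $B(0,r)$.
\end{proof}

For $m=1$ the hypothesis is empty. As $P$ is closed, we obtain the following.

\begin{corollary}\label{cor:curve}
For every flux, $f'(I)\subseteq P$.
\end{corollary}

\begin{theorem}\label{thm:sharp}
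Suppose that for each $\nu\in\R^{n+1}\setminus\{0\}$ the function $\nu\cdot A'$ has at most $n$ zeros in $(a,b)$, that is, $1,f_1',\dots,f_n'$ is a Chebyshev system there. Then $P=\co f'(I)$.
\end{theorem}

\begin{proof}
It is enough to show that $\co f'(J)\subseteq P$ for every compact interval $J\subset(a,b)$. We use a classical fact about the moments of a Chebyshev system of $n+1$ functions on $J$~\cite[Chapter~II, \S\S2--3]{KS}. Every moment vector of a nonnegative measure is represented by an atomic measure of index at most $(n+1)/2$, where an interior atom counts $1$ and an endpoint counts $1/2$. When the index is $(n+1)/2$, the measure can be chosen with no atom at the right endpoint. Consequently, each point of $\co f'(J)$ is a convex combination of $f'(k_1),\dots,f'(k_m)$ for some $k_1<\dots<k_m$ in $J$ with $2(m-1)\le n$. Let us verify~\eqref{eq:contact} for these states.

Fix $i<m$. On $p=\nu\cdot A'$ impose the $2(m-i)\le n$ linear conditions
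\[
p(k_j)=0,\qquad\int_{k_{j-1}}^{k_j}p\dd\xi=0\qquad(i<j\le m),
\]
and require $p$ to vanish at $n-2(m-i)$ further points of $(k_m,b)$. These $n$ conditions have a solution $\nu\ne0$. The function $p$ also has a zero in each interval $(k_{j-1},k_j)$, $j>i$. We have found $n$ zeros in $(a,b)$, so there are no others. In particular, we may choose the sign of $\nu$ so that $p(k_i)>0$.

The function $p$ changes sign at each of its zeros. Indeed, by the Chebyshev property there is $\tilde p=\tilde\nu\cdot A'$ equal to $1$ at a given zero of $p$ and to $0$ at the other $n-1$. If $p$ kept its sign near the given zero, then $p+h\tilde p$ would have $n+1$ zeros for small $h$ of suitable sign.

Hence on each interval $(k_{j-1},k_j)$, $j>i$, the function $p$ is first positive and then negative, and it has zero mean. So $g_i(\xi)=\int_{k_i}^\xi p$ satisfies~\eqref{eq:contact}, and Proposition~\ref{prop:simplex} applies.
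\end{proof}

\begin{remark}
The theorem covers the Burgers flux $\big(u^2/2,\dots,u^{n+1}/(n+1)\big)$ on any interval. By Descartes' rule of signs it covers $(u^{p_1},\dots,u^{p_n})$ with $1<p_1<\dots<p_n$, when $a\ge0$. By Rolle's theorem it covers any $C^{n+1}$ flux on a sufficiently short interval around a point where $\det(f'',\dots,f^{(n+1)})\ne0$.
\end{remark}

\section{Nonconvex propagation sets}\label{sec:star}

\begin{theorem}\label{thm:star}
Let $S\subset\R^n$ be a compact star-shaped set and let $\eps>0$. There is a nonempty open set $\mathcal U\subset C^{n+1}(I;\R^n)$ such that, for every $f\in\mathcal U$,
\[
S\subseteq B\big(f'(I),\eps\big)\qquad\text{and}\qquad f'(I)\subseteq P(f,I)\subseteq B(S,\eps).
\]
In particular, \eqref{eq:Q} holds with $Q=B\big(f'(I),2\eps\big)$.
\end{theorem}

The curve $f'$ will make excursions along finitely many rays of $S$. Between two excursions we insert many blocks of slow states. A perturbation needs a definite time to cross a block, and so it can make use of only one excursion.

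\begin{proof}
After an affine change of $u$ and a passage to a moving frame, $I=[0,1]$ and $S$ is star-shaped about $0$. Choose $L\ge2$ with $S\subseteq B(0,L-1)$, and $\delta\in(0,1/40)$ with $(L+1)\delta\le\eps$. Let $z_1,\dots,z_N\in S$ be $\delta$-dense in $S$. Put $\lambda=100n$, fix an integer
\begin{equation}\label{eq:Lambda}
\Lambda_0>4+8\lambda^3/\delta,
\end{equation}
and set $\Lambda=N\Lambda_0$ and $\sigma_l=\delta\lambda^{l-\Lambda-1}$ for $1\le l\le\Lambda+1$. For $l\le\Lambda$, let $s_{l,0},\dots,s_{l,n}$ be the vertices of a regular simplex circumscribed about $B(0,20\sigma_l)$. Then $|s_{l,i}|=20n\sigma_l=\sigma_{l+1}/5$.

\textbf{1.} \emph{The model velocity.} We construct a smooth map $\gamma\colon I\to B(0,L-1)$ as a finite sum of bumps, supported in disjoint compact subintervals of $(0,1)$. They are placed from left to right, each in the room that remains before the point $1$. The order is: excursion $1$, blocks $1,\dots,\Lambda_0$, excursion $2$, blocks $\Lambda_0+1,\dots,2\Lambda_0$, and so on up to block $\Lambda$.

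\emph{Excursion $j$} is a bump supported in an interval $E_j$, whose range is the segment $[0,z_j]$. It is followed immediately by a gap of length $5L|E_j|/\sigma_1$ on which $\gamma=0$. We take $E_j$ so short that this gap ends before $1$.

\emph{Block $l$} consists of $n+2$ bumps. The first has norm at most $\sigma_l/5$ and equals
\[
\gamma(\xi)=\frac{\sigma_l}{5n}\,(\xi,\xi^2,\dots,\xi^n)\qquad\text{on some interval }J_l=[\alpha_l,\alpha_l'].
\]
There is $M_l$ such that every flux with $|f'|\le L$ on $I$, and with $f'$ close enough to $\gamma$ in $C^n(J_l)$, is $(M_l,1/n)$-nondegenerate on $J_l$. Indeed, by compactness, on each interval of a fixed fine partition of $J_l$ some derivative of $p=\nu\cdot A'$ of order $j\le n$ is bounded away from zero, uniformly in the unit vector $\nu$ and in the flux. It remains to use the standard bound $|\{|p|\le s\}|\le C_js^{1/j}$, valid on an interval where $|p^{(j)}|\ge1$, $j\ge1$ (see~\cite[\S2]{Silvestre}).

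Let $c_l,\omega_l$ be the corresponding constants of Lemma~\ref{lem:alt}, and put $\eps_l=c_l\sigma_l/2$. These numbers do not depend on the bumps placed later. Now, for $i=0,\dots,n$ in turn, place a bump with values in $[0,s_{l,i}]$ that equals $s_{l,i}$ on an interval $[k_{l,i},k_{l,i}']$ filling almost all the remaining room:
\begin{equation}\label{eq:room}
1-k_{l,i}'\le\frac{\eps_l}{4L}\,(1-k_{l,i}).
\end{equation}
Put $\beta_l=k_{l,n}$. Thus $\alpha_l<\alpha_l'<k_{l,0}<\dots<k_{l,n}=\beta_l<\alpha_{l+1}$.

\textbf{2.} \emph{The set $\mathcal U$.} Let $\mathcal U$ consist of all $f$ with $\|f'-\gamma\|_{C^n(I)}$ less than a small positive number. We take this number below $\sigma_1/5$ and below every $\eps_l/2$, and so small that $f$ is $(M_l,1/n)$-nondegenerate on each $J_l$. Every $f\in\mathcal U$ satisfies $|f'|\le L$ and $S\subseteq B(f'(I),2\delta)$, and also
\begin{align}
&|f'|\le\delta\ \text{ outside }\textstyle\bigcup_jE_j,\qquad f'(E_j)\subseteq B([0,z_j],\delta),\label{eq:p1}\\
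&|f'|\le\sigma_{l+1}\ \text{ on }[0,\beta_l]\setminus\textstyle\bigcup_jE_j,\label{eq:p2}\\
&\big|f[\xi,\alpha_l]\big|\le\sigma_l\ \text{ for }0\le\xi<\alpha_l,\label{eq:p3}\\
&\big|f[k_{l,i},\xi]-s_{l,i}\big|\le\eps_l\ \text{ for }k_{l,i}<\xi\le1.\label{eq:p4}
\end{align}
The first two lines are immediate. For~\eqref{eq:p3}, note that $|\gamma|\le\sigma_l/5$ on $[0,\alpha_l]\setminus\bigcup_jE_j$. If $[\xi,\alpha_l]$ meets $E_j$, it contains the gap after $E_j$. So the excursions together contribute at most $\sigma_1/5$ to the mean of $|\gamma|$ over $[\xi,\alpha_l]$. For~\eqref{eq:p4}, the mean of $\gamma$ over $[k_{l,i},\xi]$ equals $s_{l,i}$ when $\xi\le k_{l,i}'$. For larger $\xi$ it differs from $s_{l,i}$ by at most $2L(\xi-k_{l,i}')/(\xi-k_{l,i})\le\eps_l/2$, by~\eqref{eq:room}.

Fix $f\in\mathcal U$. In Steps 3 and 4, $u$ and $v$ are solutions such that, for each $l$, the mean of $|u-v|$ over every ball of radius $4\sigma_l\delta$ in $\{t>0\}$ is at most $\omega_l$. By the $L^1$ contraction, this holds whenever $\|u_0-v_0\|_{L^1}\le\omega_*$, for some fixed $\omega_*>0$.

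\textbf{3.} \emph{A block separates the states above it from those below it.} For $X=(t,x)$ with $t\ge\delta$, put
\[
Z_l(X)=\{(t',x')\;\colon\;|t'-t|<\delta/8,\ |x'-x|<\sigma_l\delta/4\}.
\]
We claim that
\begin{equation}\label{eq:barrier}
\text{either}\quad u,v\ge\alpha_l\ \text{ on }Z_l(X),\qquad\text{or}\quad u,v\le\beta_l\ \text{ on }Z_l(X).
\end{equation}
Let $R=\sigma_l\delta$, so that $4R\le\delta/10$. Apply Lemma~\ref{lem:alt} in the ball of radius $4R$ centred at $(t-\delta/2,x)$. By continuity in time, a bound valid on a space-time ball is valid on its central time slice.

In the first case of the lemma, $u,v\ge\alpha_l$ on $B(x,R)$ at time $t-\delta/2$. By~\eqref{eq:p3} and Corollary~\ref{cor:ball}(b), the same bound holds on $B(x,R-5\sigma_l\delta/8)=B(x,3R/8)$ until time $t+\delta/8$. This gives the first option in~\eqref{eq:barrier}.

In the second case, $u,v\le\alpha_l'<k_{l,0}$ on $B(x_0,c_lR)$ at a time $t_0$, where $|x_0-x|\le4R$ and $|t_0-t+\delta/2|\le\delta/10$. Let $(t',x')\in Z_l(X)$. Then $\delta/4<t'-t_0<\delta$ and $|x'-x_0|\le5\sigma_l\delta$, so $(x'-x_0)/(t'-t_0)\in B(0,20\sigma_l)$. Hence
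\[
x'-x_0=\sum_{i=0}^n\theta_is_{l,i}\qquad\text{with}\quad\theta_i\ge0,\quad\sum_{i=0}^n\theta_i=t'-t_0 .
\]
Apply Corollary~\ref{cor:ball}(a) for $i=0,\dots,n$ in turn, with level $k_{l,i}$, velocity $s_{l,i}$ and duration $\theta_i$. This is allowed by~\eqref{eq:p4} and because the levels increase. We find that at time $t'$ the bound $u,v\le\beta_l$ holds on the ball centred at $x'$ of radius $c_lR-\eps_l\delta=c_lR/2$. Since $(t',x')$ was arbitrary, the second option in~\eqref{eq:barrier} holds.

\textbf{4.} \emph{A trajectory uses at most one excursion.} Let $y\colon[0,1]\to\R^n$ be a trajectory of $\co f'(W_{u,v})$. Put
\[
W(t)=W_{u,v}(t,y(t)),\qquad T=\bigcup_{\delta\le t\le1}W(t).
\]
The set $T$ is an interval. Indeed, if $\xi\notin T$, then the times at which $W(t)$ lies below $\xi$ and those at which it lies above $\xi$ form two disjoint relatively open sets covering $[\delta,1]$. One of them must be empty.

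Suppose that $T$ meets two of the intervals $E_j$. Then it contains all $\Lambda_0$ blocks between some two consecutive excursions. For each such block $l$, other than the first and the last, choose $t_l\in[\delta,1]$ with $\alpha_l\in W(t_l)$, and put $X_l=(t_l,y(t_l))$. Since $\beta_{l-1}<\alpha_l<\alpha_{l+1}$, the alternative~\eqref{eq:barrier} gives $u,v\ge\alpha_{l-1}$ on $Z_{l-1}(X_l)$ and $u,v\le\beta_{l+1}$ on the larger cylinder $Z_{l+1}(X_l)$. Hence
\[
W_{u,v}\subseteq[\alpha_{l-1},\beta_{l+1}]\qquad\text{at every point of }Z_{l-1}(X_l).
\]
This interval meets no excursion. By~\eqref{eq:p2}, we have $|\dot y|\le\sigma_{l+2}=\lambda^3\sigma_{l-1}$ while the graph of $y$ is in $Z_{l-1}(X_l)$. So the graph stays there for $|t-t_l|<\delta/(4\lambda^3)$. For $l'\ge l+2$ we have $\alpha_{l'}>\beta_{l+1}$, and therefore
\[
|t_{l'}-t_l|\ge\delta/(4\lambda^3).
\]
Taking every second index, we obtain at least $(\Lambda_0-2)/2$ points of $[\delta,1]$ with this mutual separation. Hence $(\Lambda_0-2)/2\le1+4\lambda^3/\delta$, contrary to~\eqref{eq:Lambda}.

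\textbf{5.} By Step 4 and~\eqref{eq:p1}, there is $j$ such that $\dot y$ lies in the convex set $B([0,z_j],\delta)$ a.e.\ on $[\delta,1]$. On $[0,\delta]$ we have $|\dot y|\le L$. Thus
\[
y(1)-y(0)\in B\big([0,z_j],(L+1)\delta\big)\subseteq B(S,\eps).
\]
By Corollary~\ref{cor:local}, inequality~\eqref{eq:Q} holds with $t=1$ and $Q=B(S,\eps)$ whenever $\|u_0-v_0\|_{L^1}\le\omega_*$.

Now let $u_0,v_0$ be any data that agree outside a bounded set. Divide the segment from $u_0$ to $v_0$ into equal steps of $L^1$ length at most $\omega_*$, and add the resulting inequalities. This gives the same inequality for $u_0,v_0$. So every $z\notin B(S,\eps)$ is $r$-silent for small $r$, that is, $P\subseteq B(S,\eps)$. Corollary~\ref{cor:curve} and Theorem~\ref{thm:P} give the remaining assertions.
\end{proof}

\begin{corollary}
For every $n\ge2$ and $\theta>0$ there is a polynomial flux with
\[
|P(f,I)|<\theta\,|\co f'(I)|.
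\]
\end{corollary}

\begin{proof}
Let $S$ be the union of the segments joining $0$ to the $n$ coordinate unit vectors. The open set $\mathcal U$ contains polynomials. As $\eps\to0$, we have $|P|\le|B(S,\eps)|=O(\eps^{n-1})$, while $|\co f'(I)|\to|\co S|=1/n!$.
\end{proof}

\begin{remark}
We do not know whether $P$ is always star-shaped. If it is, then by Theorem~\ref{thm:star} the Hausdorff limits of propagation sets are exactly the compact star-shaped sets.
\end{remark}

\section{Appendix: proofs of the lemmas on nondegenerate fluxes}

We use the kinetic formulation and velocity averaging~\cite{LPT}, followed by a De Giorgi iteration as in~\cite{Silvestre}. The details are given because we assume nondegeneracy on $J$ only, and we need constants that are uniform in the rest of the flux.

Put $d=n+1$. After a translation and a dilation, the solutions are defined on a ball $B_R=B(0,R)\subset\R^d$. Constants $C$ depend only on $n,M,\kappa,I$. Fix a real Schwartz function $\eta$ whose Fourier transform equals $1$ on $B_1$, and put $\eta_N=2^{Nd}\eta(2^N\cdot)$.

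\begin{lemma}\label{lem:split}
Let $0<h\le1$, $1\le R\le3$ and $[k,k+h]\subseteq J$. Let $u$ be a solution on $B_{R+h}$, and put $\mu=|\{u>k\}\cap B_{R+h}|$. There is a function $w$ on $\R^d$ such that
\[
\one_{\{u>k+h\}\cap B_R}\le w\le\one_{\{u>k\}\cap B_{R+h}}
\]
and, for every integer $N\ge0$,
\[
\big|\{|w-\eta_N*w|\ge1/4\}\big|\le Ch^{-2}\,2^{-N\kappa/3}\mu .
\]
\end{lemma}

\begin{proof}
\textbf{1.} Take a smooth $\phi$ supported in $B_{R+h/2}$, with $\one_{B_R}\le\phi\le1$ and $|\nabla\phi|\le C/h$. Take a smooth $\psi\ge0$ supported in $(k,k+h)$, with $\int\psi=1$, $\psi\le C/h$ and $|\psi'|\le C/h^2$. Put
\[
\chi(X,\xi)=\one_{\{u(X)>\xi\}},\qquad G=\phi(X)\psi(\xi)\chi,\qquad w=\int G\dd\xi .
\]
Then $w$ has the required pointwise bounds, and $\|G\|_{L^2}^2\le C\mu/h$.

By the entropy inequalities, $m=-\dv_X\big[\chi\,(A(u)-A(\xi))\big]$ is a nonnegative measure in $(X,\xi)$. It satisfies $A'(\xi)\cdot\nabla_X\chi=\partial_\xi m$. For $\xi\ge k$, the field in brackets is bounded by $C\one_{\{u>k\}}$. Testing with a cutoff in $X$, we get $m\big(B_{R+h/2}\times(k,k+h)\big)\le C\mu$. Hence
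\begin{equation}\label{eq:kin}
A'(\xi)\cdot\nabla_XG=\partial_\xi m_1+m_0,\qquad m_1=\phi\psi m,\qquad m_0=\psi\chi\,A'\cdot\nabla\phi-\phi\psi'm,
\end{equation}
where $m_0,m_1$ are compactly supported measures of total variation at most $Ch^{-2}\mu$.

\textbf{2.} Put $\Delta_j=\eta_{j+1}-\eta_j$, $\tau_j=2^{-2j/3}$, and
\[
w^s(X)=\int G\big(X-sA'(\xi),\xi\big)\dd\xi,\qquad w_j=\frac1{\tau_j}\int_0^{\tau_j}w^s\dd s .
\]
Test~\eqref{eq:kin} with the $C^1$ function $(Y,\xi)\mapsto\Delta_j(X-Y-sA'(\xi))$ and integrate the absolute value in $X$. Since $|A''|\le M$ on $J$, we get $\|\partial_s(\Delta_j*w^s)\|_{L^1}\le C(1+2^js)h^{-2}\mu$. As $w^0=w$, it follows that
\begin{equation}\label{eq:L1}
\|\Delta_j*(w-w_j)\|_{L^1}\le C(\tau_j+2^j\tau_j^2)h^{-2}\mu\le C2^{-j/3}h^{-2}\mu .
\end{equation}
Next take the Fourier transform in $X$. The Cauchy--Schwarz inequality and Definition~\ref{def:nd} give
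\[
|\hat w_j(\zeta)|^2\le\int_J\min\Big\{1,\frac4{(\tau_j\,\zeta\cdot A'(\xi))^2}\Big\}\dd\xi\int|\hat G(\zeta,\xi)|^2\dd\xi\le C(\tau_j|\zeta|)^{-\kappa}\int|\hat G(\zeta,\xi)|^2\dd\xi .
\]
Since $\hat\Delta_j$ vanishes for $|\zeta|\le2^j$, we obtain
\begin{equation}\label{eq:L2}
\|\Delta_j*w_j\|_{L^2}^2\le C2^{-j\kappa/3}h^{-1}\mu .
\end{equation}

\textbf{3.} We have $w-\eta_N*w=\sum_{j\ge N}\Delta_j*w$. By~\eqref{eq:L1} and~\eqref{eq:L2}, this is the sum of a function with $L^1$ norm at most $C2^{-N/3}h^{-2}\mu$ and a function with squared $L^2$ norm at most $C2^{-N\kappa/3}h^{-1}\mu$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dg}]
We may take $X=0$ and $R=1$. The second implication follows from the first, applied to $-u$ and the flux $-f(-\,\cdot)$. Put
\[
h=\min\{1,k'-k\},\qquad k_l=k+(1-2^{-l})h,\qquad R_l=1+2^{-l}h,\qquad\mu_l=|\{u>k_l\}\cap B_{R_l}| .
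\]
The sequence $\mu_l$ is nonincreasing, and we must show that it tends to $0$ when $\mu_0$ is small. We may assume that all $\mu_l$ are positive.

Apply Lemma~\ref{lem:split} with level $k_l$, radius $R_{l+1}$ and step $2^{-l-1}h$. We have $|\eta_N*w|\le C_12^{Nd}\mu_l$, where $C_1=\|\eta\|_{L^\infty}$. Suppose that $C_1\mu_0\le1/2$, and let $N\ge0$ be the largest integer with $C_12^{Nd}\mu_l\le1/2$. Then $2^{-N}\le C\mu_l^{1/d}$, and $|w-\eta_N*w|\ge1/2$ wherever $w=1$. Therefore
\[
\mu_{l+1}\le Ch^{-2}4^l\mu_l^{1+\beta},\qquad\beta=\frac{\kappa}{3d}.
\]
If also $Ch^{-2}\mu_0^\beta\le4^{-1/\beta}$, induction gives $\mu_l\le4^{-l/\beta}\mu_0\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alt}]
Again take $X=0$ and $R=1$. Put $h=\min\{1,(\alpha'-\alpha)/5\}$. Let $\eps_0$ serve in Lemma~\ref{lem:dg} for both pairs $(\alpha,\alpha+h)$ and $(\alpha+4h,\alpha')$. Suppose that the bound $u,v\ge\alpha$ fails on $B_1$. Then, by that lemma, the set
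\[
D=\{\min(u,v)<\alpha+h\}\cap B_2
\]
has measure greater than $\eps_0|B_2|$.

Apply Lemma~\ref{lem:split} to $u$ with level $\alpha+2h$, radius $3$ and step $h$. On $B_3$ we have $w=0$ where $u\le\alpha+2h$, and $w=1$ where $u>\alpha+3h$. Put
\[
E=B_3\cap\big(\{|w-\eta_N*w|\ge1/4\}\cup\{|u-v|>h\}\big).
\]
Fix $N$ so large and $\omega$ so small that $|E|\le\eps_0^2|B_2|/2$. The function $\eta_N*w$ is $C2^N$-Lipschitz. Fix $c\in(0,1/2]$ so that it varies by at most $1/4$ over the distance $2c$. These choices depend only on $n,M,\kappa,I,J$.

By Fubini's theorem, the points $Y$ with $|E\cap B(Y,2c)|>\eps_0|B_{2c}|$ form a set of measure at most $|E|/\eps_0$. Since $|E|+|E|/\eps_0<|D|$, there is $Y\in D\setminus E$ with
\[
|E\cap B(Y,2c)|\le\eps_0|B_{2c}| .
\]
At this point $u<\alpha+2h$, so $w(Y)=0$. Hence $\eta_N*w<1/2$ on $B(Y,2c)\subseteq B_3$. On $B(Y,2c)\setminus E$ we then have $w<1$, so that $u\le\alpha+3h$ and $v\le\alpha+4h$. Lemma~\ref{lem:dg} yields $u,v\le\alpha'$ on $B(Y,c)$.
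\end{proof}

\end{document}
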